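\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\G}{{\mathcal G}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\RT}{\operatorname{RT}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Counting graphs with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the enumeration problem of Ramsey--Tur\'an theory on the
exponential scale. We first derive a variational formula for the entropy
of $H$-free graphs with sublinear $K_p$-independence number, for every $H$
and $p$. It shows that the entropy equals the Ramsey--Tur\'an density; for
instance there are $2^{n^2/8+o(n^2)}$ graphs with no $K_4$ and independence
number $o(n)$. When $H=K_s$ we then identify the typical graph, and find
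the order of the excess entropy when independent sets of size $\delta n$
are allowed. It is $\delta\log(1/\delta)$ for every $s\ge3$ except $s=4$,
where it is $\delta$. In particular the equality between entropy and
extremal density, true in the limit, fails for every clique at every
sufficiently small positive $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs with a forbidden subgraph $H$ can be counted, up to a factor
$2^{o(n^2)}$, by taking all subgraphs of a single $H$-free graph with the
most edges. This was proven for cliques by Erd\H{o}s, Kleitman and
Rothschild \cite{EKR} and in general by Erd\H{o}s, Frankl and R\"odl
\cite{EFR}. The graphs which dominate the count have very large
independent sets: almost every $K_s$-free graph is $(s-1)$-partite
\cite{KPR}. Ramsey--Tur\'an theory concerns the graphs which remain when
large independent sets are also forbidden; see the survey \cite{SS}. Its
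extremal problem has been studied for over fifty years, and Balogh, Liu and
Sharifzadeh \cite{BLS} have treated the related problem of counting edge
colorings. In this paper we count the graphs themselves. To our knowledge
the exponential growth rate of their number was not known even for $H=K_4$.

We fix some notation. Graphs are simple, with vertex set
$[n]=\{1,\dots,n\}$, and $N=\binom n2$. We write $\log$ for the logarithm
to base 2, and $h(x)=-x\log x-(1-x)\log(1-x)$. For $p\ge2$ let
$\alpha_p(G)$ be the largest size of a vertex set containing no $K_p$, so
that $\alpha=\alpha_2$ is the independence number. Given $H$ and $p$, let
$\G^{n,\delta}$ be the set of $H$-free graphs on $[n]$ with
$\alpha_p(G)\le\delta n$. We assume that for each $\delta>0$ this set is
nonempty for infinitely many $n$. Let $\RT(n,\delta)$ be the largest
number of edges of one of its members. The entropy density and the
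Ramsey--Tur\'an density are
\begin{equation}
\sigma^{n,\delta}=\frac{\log|\G^{n,\delta}|}{N}
\qquad\hbox{and}\qquad
\rho=\lim_{\delta\to0^+}\limsup_{n\to\infty}\frac{\RT(n,\delta)}{N}.
\end{equation}

For $H=K_s$ and $p=2$ the density $\rho=\rho_s$ was found in
\cite{ES, Sz, BE, EHSS}:
\begin{equation}\label{rho}
\rho_{2r+1}=1-\frac1r,\qquad \rho_{2r}=1-\frac{3}{3r-2}.
\end{equation}
Building on work of Fox, Loh and Zhao \cite{FLZ}, L\"uders and Reiher
\cite{LR} proved that for all sufficiently small $\delta$,
\begin{equation}\label{LR}
\lim_{n\to\infty}\frac{\RT(n,\delta)}{N}=
\begin{cases}\rho_s+\delta & s\hbox{ odd},\\
\rho_s+\delta-\delta^2 & s\hbox{ even}.\end{cases}
\end{equation}

The usual way to count a class of dense graphs is to maximize the Shannon
entropy over its regular partitions, or over its graph limits
\cite{EFR, CV, HJS}. Here this gives the wrong answer. There are $K_s$-free
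graphs with $\alpha=o(n)$ made of $s-2$ equal parts, any two joined with
density $1/2$ by the geometric construction of Bollob\'as and Erd\H{o}s
\cite{BE, BLS}. A regular partition cannot tell such pairs from random
ones, so the method cannot give an upper bound below $(s-3)/(s-2)$. This
exceeds $\rho_s$ for every $s\ge4$.

We show that nevertheless $\limsup_n\sigma^{n,\delta}\to\rho$ as
$\delta\to0^+$, for every $H$ and $p$. The proof does not use the value of
$\rho$, and it gives the entropy under arbitrary constraints on subgraph
densities (Theorem \ref{variational}). For cliques we then describe the
typical graph (Theorem \ref{typical}), and prove that for small $\delta$
and large $n$,
\begin{equation}\label{orders}
\sigma^{n,\delta}-\rho_s=
\begin{cases}\Theta(\delta) & s=4,\\
\Theta\big(\delta\log(1/\delta)\big) & s=3\hbox{ or }s\ge5\end{cases}
\end{equation}
(Theorems \ref{four} and \ref{others}). This is the counting counterpart of
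(\ref{LR}), up to constant factors. We begin by collecting our tools.

\section{Graphons and containers}

A graphon is a symmetric measurable function $U:[0,1]^2\to[0,1]$, and a
graph is identified with the step function of its adjacency matrix. We
write $t(F,U)$ for the homomorphism density of a graph $F$ in $U$; it is
continuous in the cut distance. We use the weak regularity lemma and the
following standard facts \cite{Lov}.
\begin{itemize}
\item Every sequence of graphons has a subsequence which converges in cut
norm after relabelling. The same holds for sequences of pairs of graphons,
with a common relabelling of the two members of each pair.
\item Graphs of growing order which converge to $U$ in cut distance can be
labelled so as to converge to $U$ in cut norm.
\item The subgraph induced on a random set of $m$ vertices of any graph is
within cut distance $o(1)$ of that graph with probability $1-o(1)$,
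uniformly as $m\to\infty$.
\end{itemize}

Let $\U$ be the set of limits of sequences of $H$-free graphs with
$n\to\infty$ and $\alpha_p=o(n)$. It is nonempty and compact in the cut
distance, and
\begin{equation}\rho=\max_{U\in\U}\iint U.\end{equation}

Our first lemma says that a small value of $\alpha_p$ survives the random
deletion of edges.

\begin{lem}\label{thin}
For all $\theta,\delta'>0$ there is $\delta>0$ with the following property.
If $\alpha_p(G)\le\delta n$, and the edges of $G$ are kept independently,
each with probability at least $\theta$, then the resulting graph has
$\alpha_p\le\delta'n$ with probability at least $1-2^{-n}$.
\end{lem}

\begin{proof}
Choose $L$ with $(1-\theta^{p^2})^L\le1/4$, and let
$\delta<\delta'^2/(1+Lp^2)$. In a set of at least $\delta'n$ vertices take
a maximal family of edge-disjoint copies of $K_p$. If it had fewer than
$Ln$ members then, by Tur\'an's theorem, some subset of size at least
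$\delta'^2n/(1+Lp^2)$ would contain none of their edges. By maximality this
subset would contain no $K_p$, which is impossible. So the probability that
no $K_p$ survives in the set is at most $4^{-n}$, and there are at most
$2^n$ sets.
\end{proof}

Next we need a container lemma, in the sense of \cite{KW, BMS, ST}, with no
hypothesis on the degrees. It is a crude form of a theorem of Campos and
Samotij \cite{CS}, and we include a short proof. A set is independent in a
family $\HH$ if it contains no member of $\HH$.

\begin{lem}\label{container}
Let $\HH$ be a family of nonempty subsets of a finite set $V$, each of size
at most $\ell$, and let $0<\theta<1$. Every independent set $I$ satisfies
$T\subseteq I\subseteq T\cup A$, where $|T|\le\theta|V|$ and $A$ is
determined by $T$. Moreover there are at most $L|V|$ two-element subsets of
$V$, called conflicts, such that every member of $\HH$ inside $A$ contains
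a conflict. Here $L\ge1$ depends only on $\ell$ and $\theta$, and
$L=O_\ell(\theta^{1-\ell})$.
\end{lem}

\begin{proof}
Put $L_1=1$ and, for $2\le k\le\ell$,
\[D_k=\lceil \ell L_{k-1}/\theta\rceil,\qquad
L_k=D_k+\ell^2\sum_{2\le j<k}L_j .\]
Start with $T$ empty, with $A$ the set of $v$ such that $\{v\}\notin\HH$,
and with empty families $\LL_2,\dots,\LL_\ell$. The family $\LL_k$ will
consist of $k$-sets not contained in $I$. Call a member of $\LL_k$
\emph{live} if it lies inside $A$ and shares no two elements with any member
of a family $\LL_j$ with $j<k$. Repeat the first applicable step below
until neither applies, breaking ties by a fixed rule.
\begin{enumerate}
\item If some $v$ lies in $D_k$ live members of $\LL_k$, take the least $k$
for which this happens and remove $v$ from $A$. If $v\in I$, add $v$ to
$T$, and for each of these $D_k$ members $E$ add $E\setminus\{v\}$ to
$\LL_{k-1}$. When $k=2$, remove the element of $E\setminus\{v\}$ from $A$
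instead.
\item If some $E\in\HH$ inside $A$ shares no two elements with any member
of any $\LL_j$, add $E$ to $\LL_{|E|}$.
\end{enumerate}
We always have $T\subseteq I\subseteq T\cup A$, and the whole run can be
reconstructed from the final set $T$.

By induction, two members of the same $\LL_k$ share at most one element,
and the sets added to $\LL_k$ in a single step are disjoint. Sets are added
to $\LL_k$ only when each element lies in fewer than $D_k$ of its live
members. Hence no element ever lies in more than $D_k$ of them.

At most $\ell^2\sum_{j<k}|\LL_j|$ members of $\LL_k$ ever share two
elements with a member of a lower family. Any other member is live from its
creation until one of its elements leaves $A$, or until the end. Charge it
to that element, or in the second case to any of its elements. Each element
is charged at most $D_k$ times, so $|\LL_k|\le L_k|V|$ by induction on $k$.

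It follows that step (1) at level $k$ enlarges $T$ at most
$L_{k-1}|V|/D_k\le\theta|V|/\ell$ times, and so $|T|\le\theta|V|$. As
conflicts we take all two-element subsets of members of the $\LL_k$. They
have the required property because step (2) no longer applies.
\end{proof}

We will apply this to the $H$-free graphs containing a fixed graph $S$. The
conflicts can be more numerous than the edges of the container, so we
cannot afford to delete an edge from each. But a conflict involves at least
three vertices and an edge only two, and on a small random vertex set the
conflicts become rare.

\begin{lem}\label{sample}
Let $H$ have $\ell$ edges and let $0<\theta\le1/4$. There is $q\in(0,1)$,
with $q=\Omega_\ell(\theta^\ell)$, such that the following holds for large
$n$ and $m=\lfloor qn\rfloor$. For every $H$-free graph $S$ on $[n]$ there
are at most $2^{h(\theta)N}$ graphs $\Gamma\supseteq S$ such that:
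\begin{enumerate}
\item every $H$-free graph containing $S$ is a subgraph of some $\Gamma$;
\item for each $\Gamma$ and a uniformly random $m$-set $R\subseteq[n]$,
with probability at least $1/2$ the graph $\Gamma[R]$ can be made $H$-free
by deleting at most $4\theta\binom m2$ edges, none of them in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the set of pairs not in $S$, and let $\HH$ consist of the sets
$E(H')\setminus E(S)$, where $H'$ is a copy of $H$ in $K_n$. Apply Lemma
\ref{container}, and put $\Gamma=S\cup T\cup A$ and $q=\theta/L$. There are
at most $2^{h(\theta)N}$ sets $T$, and (1) holds.

Delete from $\Gamma[R]$ the edges of $T$, and one edge from each conflict
which lies in $\Gamma[R]$. What remains is $H$-free. The expected number of
deletions is at most
\[\theta N\,\frac{m(m-1)}{n(n-1)}+LN\,\frac{m(m-1)(m-2)}{n(n-1)(n-2)}
\le2\theta\binom m2,\]
and Markov's inequality gives (2).
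\end{proof}

\section{A formula for the entropy density}

\begin{thm}\label{cover}
For every $\epsilon>0$ there is $\delta>0$ such that, for large $n$, there
is a family of at most $2^{\epsilon N}$ graphs on $[n]$, each within cut
distance $\epsilon$ of $\U$, with every member of $\G^{n,\delta}$ a
subgraph of one of them.
\end{thm}

\begin{proof}
By compactness there is $\delta_1>0$ such that, for large $m$, every
$H$-free graph on $m$ vertices with $\alpha_p\le\delta_1m$ is within
$\epsilon/2$ of $\U$. Choose $\theta$ small enough that
$h(\theta)+h(2\theta)\le\epsilon$ and $16\theta\le\min(\epsilon,1)$. Take
$q$ from Lemma \ref{sample}, and then $\delta$ from Lemma \ref{thin} with
$\delta'=\delta_1q/2$.

By Lemma \ref{thin}, each $G\in\G^{n,\delta}$ has a subgraph $S$ with at
most $2\theta N$ edges and $\alpha_p(S)\le\delta'n$. There are at most
$2^{h(2\theta)N}$ such graphs $S$. Applying Lemma \ref{sample} to each, we
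get at most $2^{\epsilon N}$ graphs $\Gamma$ in all.

For each $\Gamma$ choose $R$ so that conclusion (2) of that lemma holds and
$\Gamma[R]$ is within $\epsilon/4$ of $\Gamma$. After the deletions we have
an $H$-free graph on $m$ vertices, within $\epsilon/2$ of $\Gamma$. It
still contains $S[R]$, so it has $\alpha_p\le\delta'n\le\delta_1m$, and
hence is within $\epsilon/2$ of $\U$.
\end{proof}

Now fix graphs $F_1,\dots,F_d$ and a vector $\tau\in[0,1]^d$, allowing
$d=0$. Let $Z^{n,\delta}_\tau$ be the number of $G\in\G^{n,\delta}$ with
$|t(F_i,G)-\tau_i|\le\delta$ for all $i$, and put
\begin{equation}
\sigma_\tau=\lim_{\delta\to0^+}\limsup_{n\to\infty}
\frac{\log Z^{n,\delta}_\tau}{N},\qquad
\Phi(g,U)=\iint U\,h(g/U),
\end{equation}
where $0\le g\le U$ are graphons and the integrand is $0$ where $U=0$. For
unrestricted graphs the corresponding entropy is the constrained maximum of
$\Phi(g,1)$ \cite{CV, RS}. Here a second graphon is needed.

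\begin{thm}\label{variational}
For every $H$, $p$ and $\tau$,
\[\sigma_\tau=\max\{\Phi(g,U):\ U\in\U,\ 0\le g\le U,\
t(F_i,g)=\tau_i\hbox{ for all }i\},\]
where the maximum of the empty set is $-\infty$.
\end{thm}

\begin{proof}
Let $(g,U)$ be a pair as in the statement, and let $G_k$ be $H$-free graphs
with $\alpha_p=o(n)$ which converge to $U$ in cut norm. Choose a symmetric
function $\theta$ with values in $(0,1)$, constant on the cells of a finite
grid, which is close to $g/U$ in $L^1$ on the set $\{U>0\}$. Keep each edge
of $G_k$ independently, with probability the value of $\theta$ at that
edge. With probability tending to 1 the outcome is within $o(1)$ of
$\theta U$, belongs to $\G^{n,\delta}$ by Lemma \ref{thin}, and is an
outcome whose probability is $2^{-(\Phi(\theta U,U)+o(1))N}$, by the law of
large numbers. If the approximation is good enough, all such outcomes are
counted by $Z^{n,\delta}_\tau$. Improving the approximation, we get
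$\sigma_\tau\ge\Phi(g,U)$.

Conversely suppose $\sigma_\tau>-\infty$. By Theorem \ref{cover} there are
$\delta_k\to0$, $n_k\to\infty$ and graphs $\Gamma_k$ within $o(1)$ of $\U$,
such that $\Gamma_k$ contains at least $2^{(\sigma_\tau-o(1))N}$ of the
graphs $G$ counted by $Z^{n_k,\delta_k}_\tau$. For each such $G$, weak
regularity gives a partition into at most $\log n_k$ classes on which
averaging changes both $G$ and $\Gamma_k$ by $o(1)$ in cut norm. There are
$2^{o(N)}$ choices for the partition and for the numbers of edges of $G$
within and between its classes. Take the most popular choice, and let
$g_k\le U_k$ be the averages of $G$ and $\Gamma_k$. Since
$\binom ab\le2^{ah(b/a)}$, we have
$\sigma_\tau\le\Phi(g_k,U_k)+o(1)$.

Pass to a subsequence along which, after relabelling, $(g_k,U_k)$ converges
in cut norm to a pair $(g,U)$. This pair satisfies the conditions of the
theorem. The integrand of $\Phi$ is continuous and jointly concave, so
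$\Phi$ is upper semicontinuous under weak convergence, and hence under
convergence in cut norm. Thus $\sigma_\tau\le\Phi(g,U)$.
\end{proof}

\begin{cor}\label{count}
For every $H$ and $p$,
\[\lim_{\delta\to0^+}\limsup_{n\to\infty}\sigma^{n,\delta}=\rho.\]
If the edge density is constrained to equal $e\in(0,\rho]$, the entropy
density is $\rho\,h(e/\rho)$.
\end{cor}

\begin{proof}
We have $\Phi(g,U)\le\iint U\le\rho$, with equality when $\iint U=\rho$ and
$g=U/2$. If $\iint g=e$ and $\iint U=u$, Jensen's inequality gives
$\Phi(g,U)\le u\,h(e/u)\le\rho\,h(e/\rho)$, with equality when $u=\rho$ and
$g=eU/\rho$.
\end{proof}

\section{The typical graph when a clique is forbidden}

In the rest of the paper $H=K_s$ with $s\ge3$, $p=2$, and
$r=\lfloor s/2\rfloor$. By (\ref{LR}) and Lemma \ref{thin} with
$\theta=1/2$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\sigma^{n,\delta}\ge\rho_s
\qquad\hbox{for every }\delta>0.
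\end{equation}

Define a step graphon $U_s$, with $r$ parts of measures $a_i$ and with
values $u_{ij}$, as follows. We put $u_{ii}=0$, and $u_{ij}=1$ for
$i\ne j$, except that $u_{12}=u_{21}=1/2$ when $s$ is even. We put
$a_i=1-\rho_s$, except that $a_1=a_2=\frac23(1-\rho_s)$ when $s$ is even.
The next result is the stability of the extremal constructions of
\cite{ES, EHSS}. Statements of this kind are known (compare \cite{LR}), and
we prove the form we need.

\begin{thm}\label{unique}
If $U\in\U$ and $\iint U=\rho_s$, then $U$ is at cut distance zero from
$U_s$.
\end{thm}

\begin{proof}
Let $W$ be $U$ rounded up to the values $0,\frac12,1$. Call a finite set of
points \emph{positive} if $W>0$ on all its pairs, and \emph{full} if $W=1$
on all its pairs. An \emph{obstruction} is a positive set $Y$ with a full
subset $X$ such that $|X|+|Y|\ge s$.

We first recall from \cite{EHSS} why obstructions have measure zero.
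Otherwise there is one, $Y=\{z_1,\dots,z_y\}$ and $X=\{z_1,\dots,z_x\}$,
all of whose pairs are Lebesgue points of $U$. Choose $c>0$ with
$U\ge c$ on the pairs of $Y$ and $U\ge\frac12+c$ on those of $X$. Take
$K_s$-free graphs with $\alpha=o(n)$ converging to $U$ in cut norm. Short
intervals around the $z_i$ give disjoint vertex sets $A_i$ of equal linear
size $M$, with $e(B_i,B_j)\ge U(z_i,z_j)|B_i||B_j|-\eta M^2$ for all
$B_i\subseteq A_i$, $B_j\subseteq A_j$ and $i\ne j$, where $\eta$ is as
small as we wish. Consider $i=y,\dots,1$ in turn. Most vertices of the
current $A_i$ are adjacent to a fraction at least $U(z_i,z_j)-c/2$ of each
current $A_j$ with $j<i$. Choose one such vertex if $i>x$, and two adjacent
ones if $i\le x$. Replace each $A_j$ by the common neighborhood in it of
the chosen vertices, which keeps a fraction at least $c/2$. This builds a
$K_{x+y}$, a contradiction.

The weighted Tur\'an theorem of \cite{EHSS} (see also
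\cite[Section 2]{BLS}) says that weights $0,\frac12,1$ on the pairs of an
$n$-set, with no obstruction, have sum at most $(\rho_s+o(1))N$. Applying
it to random samples gives $\iint W(x,y)f(x)f(y)\le\rho_s$ for every
bounded probability density $f$. Hence $U=W$ almost everywhere. Also $f=1$
is a maximizer, so $\int W(x,y)\,dy=\rho_s$ for almost every $x$.

Take an infinite sequence of independent uniform points, which we call
vertices, and put $W(v,v)=0$. Almost surely they contain no obstruction,
each has degree $\rho_s$, and for each finite set $Y$ of vertices the
patterns $(W(v,y))_{y\in Y}$ of the vertices $v\notin Y$ are exactly the
patterns which occur on a set of positive measure. Suppose $Y$ is a maximal
positive set. Then every vertex has a zero in its pattern. Moreover the
pattern of each $z\in Y$ also occurs outside $Y$: some $v\notin Y$ agrees
with $z$ on $Y\setminus\{z\}$, and maximality forces $W(v,z)=0$. Given
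weights $\lambda_y$, put
\[\Lambda(v)=\sum_{y\in Y}\lambda_y\big(1-W(v,y)\big).\]
Its integral is $(1-\rho_s)\sum\lambda_y$. If $\Lambda$ is at least this
number at every vertex, it therefore equals this number at every vertex.

Let $X$ be a full set of maximum size, and suppose first that $s=2r+1$.
Extend $X$ to a maximal positive set $Y$, with weights 2 on $X$ and 1 on
$Y\setminus X$. Every vertex has a zero on $Y$ and a value at most
$\frac12$ on $X$, so $\Lambda\ge2$. The integral is $(|X|+|Y|)/r\le2$.
Hence $\Lambda\equiv2$ and $|X|+|Y|=2r$. Suppose $z\in Y\setminus X$. Since
$\Lambda(z)=2$, we have $W(z,u)=\frac12$ for one $u\in X$, and $W(z,\cdot)=1$
on the rest of $X$. Exchanging the roles of $u$ and $z$ gives a second
function which is identically 2. Subtracting, $W(\cdot,u)=W(\cdot,z)$,
which is false at $z$. So $Y=X$ has $r$ points, and $\Lambda\equiv2$ says
that every vertex has the pattern of a point of $Y$.

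Suppose next that $s=2r$. Then $|X|\le r-1$, so the integral of
$\sum_{y\in X}(1-W(\cdot,y))$ is less than 1. Hence there are a vertex $z$
and $u\in X$ with $W(z,u)=\frac12$ and $W(z,\cdot)=1$ on
$X'=X\setminus\{u\}$. Extend $X\cup\{z\}$ to a maximal positive set $Y$.
Use weight 3 on $X'$, weight 2 on $u$ and $z$, and weight $\frac32$ on the
rest $Y'$ of $Y$. Every vertex has a zero on $Y$, and a value at most
$\frac12$ on each of the maximum full sets $X'\cup\{u\}$ and
$X'\cup\{z\}$. Wherever the zero lies, this gives $\Lambda\ge3$. The total
weight is $\frac32(|X|+|Y|)-\frac12\le3r-2$, so $\Lambda\equiv3$ and
$|X|+|Y|=2r-1$. If $z'\in Y'$, then $\Lambda(z')=3$ forces
$W(z',u')=\frac12$ for one $u'\in X'$, and $W(z',\cdot)=1$ on
$Y\setminus\{u',z'\}$. Exchanging $u'$ and $z'$ gives a contradiction as
before. So $Y=X\cup\{z\}$ has $r$ points, and again $\Lambda\equiv3$ says
that every vertex has the pattern of a point of $Y$.

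In both cases, a vertex $v$ with the pattern of $y$ can replace $y$ in $Y$.
Comparing the two constant functions $\Lambda$ gives
$W(\cdot,v)=W(\cdot,y)$. Thus $W$ is a step function with values $u_{ij}$.
Its degrees all equal $\rho_s$, which forces the parts to have measures
$a_i$.
\end{proof}

We can now describe the typical graph. For $J\subseteq[r]$ put
$\omega(J)=2|J|-1$ if $s$ is even and $1,2\in J$, and $\omega(J)=2|J|$
otherwise. Note that $\omega([r])=s-1$. Given a graph, a partition
$V_1,\dots,V_r$ of its vertices and $\epsilon>0$, call a nonempty set $Q$
of at most four vertices \emph{defective} if there is an index $j$ such
that $u_{ij}=1$ for every part $V_i$ meeting $Q$, and $Q$ has fewer than
$\epsilon n$ common neighbors in $V_j$.

\begin{thm}\label{typical}
For every sufficiently small $\epsilon>0$ there are $\gamma,\delta>0$ such
that, for large $n$, all but at most $2^{(\rho_s-\gamma)N}$ graphs in
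$\G^{n,\delta}$ are within cut distance $\epsilon$ of $U_s/2$ and have a
partition $V_1,\dots,V_r$ with these properties.
\begin{enumerate}
\item[(a)] $\big||V_i|-a_in\big|\le\epsilon n$, and every vertex has at
most $\epsilon n$ neighbors in its own part.
\item[(b)] If $B_j\subseteq V_j$ and $|B_j|\ge\epsilon n$ for each $j\in J$,
then the union of these sets contains a clique on $\omega(J)$ vertices.
\item[(c)] Any family of disjoint defective sets has at most $\epsilon n/4$
members.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\eta$ be sufficiently small in terms of $\epsilon$ and $s$. By Theorem
\ref{unique} and compactness there is $\gamma\in(0,\eta^4/10)$ with the
following property. A large graph $\Gamma$ within $\gamma$ of $\U$, with at
least $(\rho_s-3\gamma)N$ edges, has a partition with
$\big||V_i|-a_in\big|\le\eta n$ and
\[\big|e_\Gamma(A,B)-u_{ij}|A||B|\big|\le\eta^3n^2
\qquad(A\subseteq V_i,\ B\subseteq V_j),\]
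where $e_\Gamma$ counts ordered adjacent pairs. Apply Theorem \ref{cover}
with $\gamma$ in place of $\epsilon$. The containers with fewer than
$(\rho_s-3\gamma)N$ edges have at most $2^{(\rho_s-2\gamma)N}$ subgraphs in
all.

Let $G$ be a uniformly random subgraph of one of the other containers. We
claim that with probability at least $1-\exp(-\eta^4n^2/3)$:
\begin{enumerate}
\item[(i)] $\big|e_G(A,B)-\frac12u_{ij}|A||B|\big|\le\eta n^2$ for all
$A\subseteq V_i$ and $B\subseteq V_j$;
\item[(ii)] for each $j$ and $Y\subseteq V_j$, there do not exist
$\lceil\eta n\rceil$ disjoint sets $Q$ of at most four vertices, taken from
parts $V_i$ with $u_{ij}=1$, each with fewer than $2^{-|Q|}|Y|-\eta n$
common neighbors in $Y$.
\end{enumerate}
Both follow from Hoeffding's inequality and a union bound over
$2^{O(n\log n)}$ events. In (ii), the sum of the numbers of common neighbors
is a sum of at most $n^2$ independent indicators, with mean at least
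$\sum_Q2^{-|Q|}|Y|-r^2\eta^3n^2$, and a violation puts it at least
$\eta^2n^2/2$ below its mean. Each container has at most
$(\rho_s+\gamma+o(1))N$ edges, so the number of exceptional graphs is as
stated.

Now let $G\in\G^{n,\delta}$ satisfy (i) and (ii), where we may assume
$\delta\le\eta$. By (i) it is within $\epsilon$ of $U_s/2$. We prove (b)
for this partition with $\epsilon/2$ in place of $\epsilon$. If $s$ is even
and $1,2\in J$, use (i) to choose a vertex of $B_1$ adjacent to at least an
eighth of each other $B_j$. Pass to its neighborhood and remove $1$ from
$J$. Now $u_{ij}=1$ for all distinct $i,j\in J$. Take $i\in J$. For each
other $j\in J$, delete from $B_i$ a maximal family of disjoint pairs with
fewer than $|B_j|/8$ common neighbors in $B_j$. By (ii) this deletes at
most $2r\eta n$ vertices, so the rest of $B_i$ contains an edge. Pass to
its common neighborhood, remove $i$ from $J$, and repeat. The sets awaiting
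their turn always have size at least $8^{-r}\epsilon n/2$, so the process
yields the required clique.

Since $\omega([r])=s-1$, it follows that every vertex has fewer than
$\epsilon n/2$ neighbors in some part. By (i), at most
$2r\eta n/\epsilon\le\epsilon n/10$ vertices have $\epsilon n/2$ or more
neighbors in their own part. Move each of these to a part in which it has
fewer. The new partition satisfies (a) and (b). A family of disjoint
defective sets has at most $\epsilon n/10$ members containing a moved
vertex, and at most $r\eta n$ others, by (ii) with $Y$ an entire original
part. This proves (c).
\end{proof}

By (\ref{lower}) the exceptions are an exponentially small fraction of
$\G^{n,\delta}$. For example, the typical $K_4$-free graph with small
independence number is close to a balanced bipartite graph whose sides are
joined quasirandomly with density $1/4$. That graphon has Shannon entropy
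$h(1/4)/2>0.4$, while the true entropy is $1/4$.

\section{The excess entropy for $K_4$}

Having found the entropy in the limit $\delta\to0^+$, we now hold $\delta$
fixed.

\begin{thm}\label{four}
Let $s=4$. There is a constant $C$ such that, for every sufficiently small
$\delta>0$ and all large $n$,
\[\frac14+1.1\,\delta\le\sigma^{n,\delta}\le\frac14+C\delta.\]
\end{thm}

\begin{proof}
For the lower bound we modify a construction of \cite{FLZ}, using matchings
in place of independent sets. Fix a small $\eta>0$, and put
$k=\lfloor(\delta-3\eta)n\rfloor$ and $n'=n-4k$. The Bollob\'as--Erd\H{o}s
graph \cite{BE} on $n'$ vertices is $K_4$-free, has $(1/8-o(1))n'^2$ edges
and $\alpha=o(n)$, and splits into two triangle-free sets $X_1,X_2$. By
Lemma \ref{thin}, most of its subgraphs have $\alpha\le\eta n$. Take any
such subgraph.

On the other $4k$ vertices place matchings $M_1,M_2$ with $k$ edges each.
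Between each edge of $M_1$ and each edge of $M_2$ put exactly one edge, in
such a way that any $\eta n$ vertices of $M_1$ and any $\eta n$ vertices of
$M_2$ are joined by an edge. A random choice has this property. Finally,
for $i=1,2$, join each vertex of $X_i$ to at most one end of each edge of
$M_i$. This last step can be done in $3^{kn'}$ ways.

No edge among the $4k$ new vertices lies in a triangle, and the old
neighbors of a new vertex lie in a single $X_i$. So the graph is
$K_4$-free. Its independence number is at most $k+2\eta n\le\delta n$.
Letting $\eta\to0$,
\begin{equation}\label{fourlower}
\liminf_{n\to\infty}\sigma^{n,\delta}\ge
\frac{(1-4\delta)^2}{4}+2\delta(1-4\delta)\log3
=\frac14+(2\log3-2)\delta-O(\delta^2),
\end{equation}
and $2\log3-2>1.16$.

For the upper bound we first count those $G\in\G^{n,\delta}$ with minimum
degree at least $n/30$. We show that small sets span many edges by passing
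to neighborhoods, as in dependent random choice \cite{Su, FLZ}. Let
$\mu(a)$ be the least number of edges spanned by a set of at least $a$
vertices. Then $\mu(2\delta n)\ge\delta n$. If $|A|\ge60a$, the degree
condition gives at least $n/60$ vertices $z$ with at least $a$ neighbors in
$A$. The common neighborhood of an edge is independent, so each edge lies
in the neighborhood of at most $\delta n$ vertices $z$. Therefore
\begin{equation}\label{boost}
\mu(60a)\ge\frac{\mu(a)}{60\delta}.
\end{equation}
Put $\beta=2\cdot60^{22}\delta$. Applying (\ref{boost}) 22 times gives
$\mu(\beta n)\ge\delta^{-20}n$ for small $\delta$.

Let $\theta=\delta^2$, and keep each edge of $G$ with probability $\theta$.
Chernoff's inequality and a union bound show that $G$ has a subgraph $S$,
with at most $2\theta N$ edges, in which every set of at least $\beta n$
vertices spans at least $\delta^{-18}n/2$ edges. Apply Lemma \ref{sample}
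to each such $S$. Since $\ell=6$, the random set $R$ has size
$m\ge\delta^{13}n$.

We claim that $\alpha(S[R])\le4\beta m$ with probability tending to 1. We
use the algorithm of Kleitman and Winston \cite{KW}. Given an independent
set $I$ of $S$, repeatedly remove a vertex of maximum degree in the
remaining graph. If it belongs to $I$, record it and remove its neighbors
too. Stop when fewer than $\beta n$ vertices remain. Each recorded vertex
removes at least $\delta^{-18}$ vertices, so at most $\delta^{18}n$ are
recorded, and they determine the run. Hence every independent set lies in
one of at most $2^{\delta^{17}n}$ sets of size at most $2\beta n$. Each of
these meets $R$ in more than $4\beta m$ vertices with probability at most
$\exp(-2\beta m/3)\le\exp(-\delta^{14}n)$. This proves the claim.

So for each container $\Gamma$ we can choose $R$ such that $\Gamma[R]$ has
edge density within $o(1)$ of that of $\Gamma$, and becomes a $K_4$-free
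graph with $\alpha\le4\beta m$ after at most $4\theta\binom m2$ deletions.
By (\ref{LR}), $\Gamma$ has at most $(1/4+4\beta+4\theta+o(1))N$ edges.
There are at most $2^{(h(\theta)+h(2\theta))N}$ containers. Thus there are
constants $C_1,\delta_1>0$ such that, for $\delta\le\delta_1$ and large
$n$, at most $2^{(1/4+C_1\delta)N}$ members of $\G^{n,\delta}$ have minimum
degree at least $n/30$.

Now take any $G\in\G^{n,\delta}$. While the current graph, on $j$ vertices
say, has a vertex of degree less than $j/30$, remove it. There are
$2^{O(n\log n)}$ choices for the sequence of removed vertices, and at most
$2^{h(1/30)j}\le2^{j/4}$ choices for each neighborhood. Suppose $n'$
vertices remain. If $n'\le2\delta n/\delta_1$, there are
$2^{O(\delta^2n^2)}$ graphs on them. Otherwise we use the previous bound on
$n'$ vertices, with $\delta$ replaced by $\delta n/n'$ rounded up to a power
of 2; only finitely many such values occur. In both cases there are at most
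$2^{n'^2/8+O(\delta)n^2}$ possibilities for the remaining graph. Since
$n'^2/8+\sum_{n'<j\le n}j/4=n^2/8+O(n)$, the upper bound follows.
\end{proof}

\section{The excess entropy for the other cliques}

For the remaining cliques we need a way to share the entropy of a random
array among its entries. We reveal the entries in random order, as in
\cite{Ra}, and use the fact that conditioning makes most pairs of entries
nearly independent, as in \cite{KMPS}. Part (2) below plays the role of
Kahn's entropy bound for independent sets \cite{Ka}. We write $\Ent$ for
Shannon entropy and $I$ for mutual information, both in bits.

\begin{lem}\label{weights}
For every $\kappa>0$ there is $K$ with the following property. For any
finite family $X=(X_e)$ of random bits there are numbers $w(e)\in[0,1]$ and
$\iota(e,f)=\iota(f,e)\ge0$, with $\sum_{f\ne e}\iota(e,f)\le1$ for every
$e$, such that:
\begin{enumerate}
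\item $\sum_{e\in F}w(e)\le\Ent(X_F)$ for every set $F$ of indices, with
equality for the set of all indices;
\item $w(e)+w(f)\le1+\kappa+K\big(\Pr(X_e=X_f=1)+\iota(e,f)\big)$ whenever
$e\ne f$.
\end{enumerate}
\end{lem}

\begin{proof}
Give the indices independent uniform times in $[0,1]$, and let $Z_t$ be the
set of those with time less than $t$. With $\mathbb E$ denoting the average
over the times, put
\begin{gather*}
\phi_e(t)=\mathbb E\,\Ent(X_e\mid X_{Z_t\setminus\{e\}}),\qquad
w(e)=\int_0^1\phi_e(t)\,dt,\\
\iota(e,f)=\int_0^1\mathbb E\,I(X_e;X_f\mid X_{Z_t\setminus\{e,f\}})\,dt.
\end{gather*}
Then $w(e)$ is the average entropy of $X_e$ given the earlier bits, so (1)
follows from the chain rule. Differentiating the polynomial $\phi_e$ gives
\[-\phi_e'(t)=\sum_{f\ne e}\mathbb E\,
I(X_e;X_f\mid X_{Z_t\setminus\{e,f\}}),\]
so $\sum_{f\ne e}\iota(e,f)=\phi_e(0)-\phi_e(1)\le1$.

If two bits $\xi,\xi'$ are independent and never both equal to 1, then one
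of them is constant, and $\Ent(\xi)+\Ent(\xi')\le1$. By compactness there
is therefore $K$ such that every pair of bits satisfies
\[\Ent(\xi)+\Ent(\xi')\le1+\kappa+K\big(\Pr(\xi=\xi'=1)+I(\xi;\xi')\big).\]
Apply this to $X_e,X_f$ conditioned on $X_{Z_t\setminus\{e,f\}}$, and
average. Further conditioning only lowers entropy, so (2) follows.
\end{proof}

\begin{thm}\label{others}
Let $s=3$ or $s\ge5$. There are constants $c,C>0$, depending only on $s$,
such that for every sufficiently small $\delta>0$ and all large $n$,
\[\rho_s+c\,\delta\log(1/\delta)\le\sigma^{n,\delta}
\le\rho_s+C\,\delta\log(1/\delta).\]
\end{thm}

\begin{proof}
We start with the lower bound for $s=3$. Put
$D=\lceil6\delta^{-1}\ln(1/\delta)\rceil$ and $m=\lfloor n/2\rfloor$. There
is a triangle-free graph $S$ on $m$ vertices with maximum degree at most
$D$ and $\alpha(S)\le5m\ln D/D$. To get it, take a random graph with edge
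probability $D/(2m)$, which has $\alpha\le4m\ln D/D$ with high probability
by the first moment bound. Then isolate the vertices which have degree
above $D$ or lie in a triangle; their expected number is
$\exp(-\Omega(D))m+O_D(1)$.

Let $P$ be the Cartesian product of $S$ with itself, in which two ordered
pairs are adjacent if they agree in one coordinate and are adjacent in the
other. Take two disjoint copies of $S$, with an extra isolated vertex if
$n$ is odd, and join them by the pairs in any independent set of $P$. The
result is triangle-free and has $\alpha\le2\alpha(S)+1\le\delta n$. Now $P$
is triangle-free, with maximum degree at most $2D$. By \cite{DJPR}, a
triangle-free graph with $M$ vertices and maximum degree at most $d$ has at
least $\exp\big((\frac12-o_d(1))M(\ln d)^2/d\big)$ independent sets. Since
$(\ln D)^2/D$ has order $\delta\log(1/\delta)$, the lower bound follows.

For $s\ge5$ put $a=1-\rho_s$. On $\lfloor an\rfloor$ vertices take a
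triangle-free graph, and on the others a $K_{s-2}$-free graph, each with
$\alpha\le\delta n/2$. Join the two arbitrarily. The result lies in
$\G^{n,\delta}$. By (\ref{rho}), $2a(1-a)+(1-a)^2\rho_{s-2}=\rho_s$. So the
case $s=3$, together with (\ref{lower}) for $s-2$, gives the lower bound.

We turn to the upper bound. A triangle-free graph with $\alpha\le\delta n$
has maximum degree at most $\delta n$. So on any subset of $[n]$ there are
at most $2^{h(2\delta)N}$ such graphs, which settles $s=3$.

Let $s\ge5$. In the manner of \cite{KPR} we remove the defective sets, and
show that they cost more entropy than they provide. Put $c_0=1/(2048r)$ and
$\kappa=c_0/100$, and take $K$ from Lemma \ref{weights}. Then fix
$\epsilon$ sufficiently small in terms of these constants. All implied
constants below depend only on $s$. By Theorem \ref{typical} it suffices to
count the graphs in $\G^{n,\delta}$ having a partition with properties
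(a)--(c). Choose a maximal family of disjoint defective sets, each with an
index $j$ as in the definition. Let $B$ be their union and $b=|B|$, so that
$b\le\epsilon n$ by (c). We fix the partition, the sets and their indices,
at the cost of a factor $2^{O(n\log n)}$.

We first count the graphs $G-B$. If $s$ is odd or $i\ge3$, then
$\omega([r]\setminus\{i\})=s-3$, so by (b) every triangle in $V_i$ is
defective. Thus $V_i\setminus B$ is triangle-free. Similarly, if $s$ is
even then $(V_1\cup V_2)\setminus B$ is $K_4$-free. Let $n_0$ be the size
of this last set, with $n_0=0$ for odd $s$, and let $n_i$ be the sizes of
the triangle-free sets. We use Theorem \ref{four} and the case $s=3$ inside
these sets, and allow all edges between them. The logarithm of the number
of choices for $G-B$ is then at most
\begin{multline}\label{bulk}
\frac12\Big((n-b)^2-\frac34n_0^2-\sum_{i\ne0}n_i^2\Big)
+O\big(\delta\log(1/\delta)\big)n^2\\
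\le\frac{\rho_s}{2}(n-b)^2+O\big(\delta\log(1/\delta)\big)n^2,
\end{multline}
by the Cauchy--Schwarz inequality and (\ref{rho}).

Next we count the edges meeting $B$. If $s$ is even and $i\in\{1,2\}$, then
$\omega([r]\setminus\{i\})=s-2$. By (b), each edge in $B\cap V_i$ therefore
has fewer than $\epsilon n$ common neighbors in some $V_j$ with $j\ne i$.
Label the edge by such a $j$. Fix $G[B]$, the labels, and the neighborhood
of each vertex of $B$ in its own part. By (a) the logarithm of the number
of choices is at most
\begin{equation}\label{side}
b^2\log(r+1)+h(\epsilon)bn.
\end{equation}

What remains is an array of bits $X_{xy}$, where $x\in B$ and $y\notin B$
lie in different parts. Let $X$ be uniform among the arrays which occur
with the data fixed so far, $G-B$ being left free. Take $w$ and $\iota$
from Lemma \ref{weights}, and call $1-w(xy)$ the \emph{loss} of the entry
$xy$. Let $\Delta$ be the total loss of the entries between parts with
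$u_{ij}=1$, and $\Delta'$ that of the other entries. Put
$b_0=|B\cap(V_1\cup V_2)|$ if $s$ is even, and $b_0=0$ if $s$ is odd. A row
$x\in V_i$ has at most $(1-a_i+\epsilon)n$ entries, and
$1-a_1=\rho_s+a_1/2$ for even $s$. Hence
\begin{equation}\label{array}
\Ent(X)\le(\rho_s+\epsilon)bn+\frac{a_1}{2}b_0n-\Delta-\Delta'.
\end{equation}

Let $Q$ be one of the chosen defective sets, with index $j$. The set
$V_j\setminus B$ has at least $n/(2r)$ vertices. By Markov's inequality, at
least half of them are adjacent to all of $Q$ with probability at most
$1/32$. For uniform bits this probability would be at least $1/16$. So by
Pinsker's inequality and Lemma \ref{weights}(1), the entries joining such a
vertex to $Q$ have total loss at least $1/512$. There are at least $b/4$
sets $Q$, and therefore
\begin{equation}\label{loss1}
\Delta\ge c_0bn/4.
\end{equation}

For even $s$ we must also cancel the second term of (\ref{array}). Call an
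edge $xx'$ inside $B\cap V_1$ or inside $B\cap V_2$ \emph{good} if
$\sum_y\iota(xy,x'y)\le\epsilon n$. Each vertex lies in at most
$1/\epsilon$ edges of these two sets which are not good. Take a maximal
matching of good edges. In each of the two sets the unmatched vertices span
a graph of maximum degree at most $1/\epsilon$, so there are at most
$(1+1/\epsilon)\delta n$ of them.

Let $xx'$ be an edge of the matching, with label $j$. Summing Lemma
\ref{weights}(2) over $y\in V_j\setminus B$, we see that the entries
joining $x$ and $x'$ to $V_j\setminus B$ have total loss at least
\[(1-\kappa)|V_j\setminus B|-2K\epsilon n\ge(a_j-2\kappa)n.\]
Suppose $k'$ edges of the matching have label 1 or 2, and $k$ have a larger
label. Since $a_j=\frac32a_1$ for $j\ge3$,
\[\Delta'\ge k'(a_1-2\kappa)n,\qquad
\Delta\ge k\big(\tfrac32a_1-2\kappa\big)n.\]
Also $b_0-O(\delta)n\le2(k+k')\le b$. Consequently
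\begin{equation}\label{loss2}
\frac23\Delta+\Delta'\ge\frac{a_1}{2}b_0n-\kappa bn-O(\delta)n^2.
\end{equation}
This also holds, trivially, for odd $s$.

Use (\ref{loss2}) in (\ref{array}), and (\ref{loss1}) for the remaining
third of $\Delta$. We obtain
\[\Ent(X)\le\Big(\rho_s+\epsilon+\kappa-\frac{c_0}{12}\Big)bn
+O(\delta)n^2.\]
Now add (\ref{bulk}) and (\ref{side}), and use $b^2\le\epsilon bn$. The
logarithm of the number of graphs is at most
\[\frac{\rho_s}{2}n^2+O\big(\delta\log(1/\delta)\big)n^2
-\Big(\frac{c_0}{12}-\kappa-h(\epsilon)-O(\epsilon)\Big)bn.\]
The last bracket is positive by the choice of $\kappa$ and $\epsilon$,
which completes the proof.
\end{proof}

\begin{cor}\label{failure}
For every $s\ge3$ and every sufficiently small $\delta>0$, the number of
$K_s$-free graphs on $[n]$ with $\alpha\le\delta n$ is at least
$2^{\RT(n,\delta)+\delta N/20}$ for all large $n$.
\end{cor}

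\begin{proof}
Compare the lower bounds of Theorems \ref{four} and \ref{others} with
(\ref{LR}).
\end{proof}

\section{Conclusion}

We have shown that the counting theorem of Erd\H{o}s, Frankl and R\"odl
extends to every Ramsey--Tur\'an problem with a forbidden graph $H$ and
sublinear $K_p$-independence number. The entropy is not the Shannon entropy
of the limiting graphon. It is measured relative to a second graphon, which
records the pairs left available by the sparse subgraph responsible for the
small independence number.

For cliques the agreement between entropy and extremal density is lost as
soon as $\delta$ is positive, and $K_4$ behaves differently from all the
others. When $s\ne4$ the extremal structure has a part which need only be
triangle-free, and such a part can be filled in
$2^{\Theta(\delta\log(1/\delta))n^2}$ ways. When $s=4$ there is no such
part, and inequality (\ref{boost}) leaves too few independent sets to
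produce the logarithm.

Our results give the order of the excess entropy in (\ref{orders}) but not
its leading constant, and we have not shown that $\sigma^{n,\delta}$
converges as $n\to\infty$ for fixed $\delta$. In particular we do not know
whether the coefficient $2\log3-2$ in (\ref{fourlower}) is optimal.

\end{document}
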